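\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title[K\"ahler-Ricci solitons on toric Fano orbifolds]
{A short proof of the existence of K\"ahler-Ricci solitons on toric Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Wang-Zhu and Shi-Zhu that every toric
Fano orbifold carries a K\"ahler-Ricci soliton. The $C^0$ estimate is reduced to
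an integration by parts and a comparison with a dilated Guillemin potential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Orbifolds go back to Satake \cite{Sa}. An $n$-dimensional complex orbifold $X$
is covered by uniformizing charts $\tilde U\to\tilde U/G\subset X$, where
$\tilde U\subset\CC^n$ is open and $G$ is a finite group of biholomorphisms.
Functions, forms and vector fields on $X$ are called smooth, or holomorphic, when
their lifts to the charts are. If $X$ is compact, then integration by parts, the
maximum principle and linear elliptic theory work as they do on a manifold; see
\cite{Bai}.

\begin{defi}
A Fano orbifold is a compact normal variety $X$ with quotient singularities such
that $c_1(X)$ contains an orbifold K\"ahler form.
\end{defi}

We write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and
$Ric(\omega)=-\pbp\log\det(g_{i\bar j})$.

\begin{defi}
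An orbifold K\"ahler form $\omega\in2\pi c_1(X)$ is a K\"ahler-Ricci soliton if
\begin{equation}\label{eq:soliton}
Ric(\omega)-\omega=L_v\omega
\end{equation}
for some holomorphic vector field $v$ on $X$.
\end{defi}

Our purpose is to give a simple proof of the following result, in which $T$ is
the compact torus acting on $X$.

\begin{theo}\label{thm:main}
Every toric Fano orbifold $X$ carries a $T$-invariant K\"ahler-Ricci soliton.
This metric is Einstein exactly when the Futaki invariant of $X$ is zero.
\end{theo}

The theorem is due to Wang and Zhu \cite{WZ} for manifolds and to Shi and Zhu
\cite{SZ} for orbifolds. Legendre \cite{Le} extended it to labelled polytopes.
These proofs follow a continuity path whose starting point is itself an existence
theorem \cite{Zh}. They estimate volumes of sublevel sets, locate the minimum
point of a potential, apply a Harnack or Sobolev inequality, and take the higher
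order estimates from \cite{TZ}. For manifolds, Donaldson \cite[\S3]{Do} deforms
the Ricci potential instead, as a function on the polytope. He bounds the
symplectic potential through an $L^p$ estimate of its gradient and the Sobolev
embedding, and he too refers to \cite{TZ} for higher derivatives. The variational
method of Berman and Berndtsson \cite{BB}, see also \cite{CK}, applies to all toric
log Fano varieties. It yields a weak solution, and a separate regularity theory is
needed to turn this into an orbifold metric.

Donaldson's proof is the closest to ours. We keep his deformation, which starts
from an explicit metric, and shorten the work along it. The main point is the
$C^0$ estimate for a convex solution of $\det D^2\phi=e^{-\phi-A(D\phi)}$ with $A$
bounded, which now takes two steps of calculus. Averaging the tangent plane
inequality shows that $\phi$ grows at a definite linear rate (Lemma
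\ref{lem:growth}). Touching $\phi$ from below by a dilated Guillemin potential
improves this to the sharp rate (Proposition \ref{prop:C0}). We need no Legendre
transform of the solution, no volumes of sublevel sets and no Sobolev or Harnack
inequality for this. Moreover, the soliton vector field is one of our unknowns.
Thus it need not be found beforehand, and no side condition has to be imposed
along the path.

We have not seen the comparison with a dilated potential elsewhere. The other
ingredients have precedents. The integral identity behind Lemma \ref{lem:growth}
is well known, and growth estimates in the same spirit appear in
\cite[\S3.3]{Do}, \cite{CK} and \cite[\S2]{Kl}. Openness rests on Futaki's weighted
Bochner formula \cite{Fu}, and has its counterpart in \cite{Do}. Our second order
estimate is the Chern-Lu argument given by Jubert and Pan \cite[\S3]{JP} for
weighted solitons on manifolds. All these steps are proved below. Apart from
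standard toric geometry and elliptic theory, we quote four general facts, each
stated where it is used: the smoothness of the Guillemin metric, the invariance
of the Futaki invariant, the Chern-Lu inequality and the Evans-Krylov estimate.

Section \ref{sec:guillemin} describes the reference metric. In section
\ref{sec:equation} we join it to the soliton equation by a family of real
Monge-Amp\`ere equations. In section \ref{sec:existence} we solve these equations,
and end with an example.

\section{Invariant K\"ahler metrics on a toric Fano orbifold}\label{sec:guillemin}

A toric Fano orbifold $X$ is given by the fan over the faces of a simplicial
polytope, which has the origin in its interior and has primitive vertices
$\mathbf n^{(1)},\dots,\mathbf n^{(d)}\in\ZZ^n$; see \cite{CLS}. The dual polytope
\[
P=\{y\in\RR^n\mid l_a(y)\geq0,\ a=1,\dots,d\},\qquad
l_a(y):=1+\la\mathbf n^{(a)},y\ra,
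\]
is compact and simple, and the origin lies in its interior $P^o$. We put
\[
h_P(x):=\max_{y\in P}\la x,y\ra,\qquad \rho:=\max_{y\in P}|y|.
\]

Let $z^1,\dots,z^n$ be the coordinates on the open orbit
$T_\CC=(\CC^*)^n\subset X$. The vector fields $v_i=z^i\partial/\partial z^i$ are
holomorphic on $X$. On $T_\CC$ we regard a $T$-invariant function $f$ as a function
of $x^i=\log|z^i|^2$, and denote its $x$-derivatives by subscripts. Then
$v_if=f_i$, and in the holomorphic coordinates $\log z^i$ the complex Hessian of
$f$ is the real Hessian $D^2f=(f_{ij})$. Repeated indices are summed. Since $T_\CC$
is dense, an identity or a weak inequality between smooth objects on $X$ need only
be checked on $T_\CC$.

Set
\[
u^0:=\sum_al_a\log l_a,\qquad
\phi^0(x):=\max_{y\in P}\big(\la x,y\ra-u^0(y)\big).
\]
The function $\phi^0$ is smooth, and $D\phi^0$ is the inverse of the diffeomorphism
$Du^0:P^o\to\RR^n$. Guillemin's theorem \cite{Gu}, in its orbifold form
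\cite{LT,Ab,BGL}, says that $\omega_0:=\pbp\phi^0$ extends to an orbifold K\"ahler
form on $X$, and that $D\phi^0$ extends to a smooth map $\mu^0:X\to P$, the moment
map.

\begin{lem}\label{lem:A0}
There is a smooth function $A^0$ on a neighborhood of $P$ such that
\begin{equation}\label{eq:A0}
\det D^2\phi^0=e^{-\phi^0-A^0(D\phi^0)}.
\end{equation}
\end{lem}

\begin{proof}
At $x=Du^0(y)$ we have $\phi^0=\sum_a(l_a-1-\log l_a)$, and $D^2\phi^0$ is the
inverse of $D^2u^0=\sum_a\mathbf n^{(a)}\otimes\mathbf n^{(a)}/l_a$. By the
Cauchy-Binet formula (as in \cite{SZ}), \eqref{eq:A0} holds with
\[
A^0=\log p-\sum_a(l_a-1),\qquad
p:=\sum_{|I|=n}\det\big(\mathbf n^{(a)}:a\in I\big)^2\prod_{a\notin I}l_a .
\]
Given $y\in P$, choose a vertex of the smallest face containing $y$, and let $I$
index the $n$ facets through that vertex. The corresponding term of $p(y)$ is
positive and the others are nonnegative. Hence $p>0$ on $P$.
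\end{proof}

Let $\cH$ be the set of smooth real $T$-invariant functions $\varphi$ on $X$ with
$\omega_0+\pbp\varphi>0$. For $\varphi\in\cH$ we always write
\[
\omega=\omega_0+\pbp\varphi,\qquad \phi=\phi^0+\varphi,\qquad
\mu=\mu^0+(v_1\varphi,\dots,v_n\varphi).
\]
Thus $\mu$ is the smooth extension of $D\phi$ to $X$. The matrix $(\phi_{ij})$ is
positive definite, and $(\phi^{ij})$ denotes its inverse.

\begin{lem}\label{lem:gradient}
If $\varphi\in\cH$, then $\phi-h_P$ is bounded and $D\phi$ is a diffeomorphism from
$\RR^n$ onto $P^o$.
\end{lem}

\begin{proof}
The first claim holds because $|\phi^0-h_P|\leq\sup_P|u^0|$ and $\varphi$ is bounded.
If $y\in P^o$, then $\phi-\la\cdot,y\ra$ tends to $+\infty$, so $y$ is a value of
$D\phi$. Conversely, if $y$ is a value of $D\phi$, then $\phi-\la\cdot,y\ra$ is
bounded below. This forces $\la\cdot,y\ra\leq h_P$, that is, $y\in P$. Finally,
$D\phi$ is an injective local diffeomorphism, since $D^2\phi>0$.
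\end{proof}

In particular $\mu(X)\subset P$, and $e^{-\phi}$ decays exponentially while $D\phi$
stays bounded. This justifies the integrations by parts on $\RR^n$ below.

\section{The soliton equation and its deformation}\label{sec:equation}

For $t\in[0,1]$ we look for a pair $(\varphi,c)\in\cH\times\RR^n$ such that
\begin{equation}\label{eq:real}
\det D^2\phi=e^{-\phi-A(D\phi)},\qquad
\text{where}\quad A(y):=(1-t)A^0(y)+\la c,y\ra.
\end{equation}
By Lemma \ref{lem:A0}, the pair $(0,0)$ is a solution for $t=0$. Dividing
\eqref{eq:real} by \eqref{eq:A0} gives the equivalent equation on $X$
\begin{equation}\label{eq:complex}
\log\frac{\omega^n}{\omega_0^n}+\varphi+A(\mu)-A^0(\mu^0)=0.
\end{equation}
Taking $\pbp\log$ of \eqref{eq:real}, we see that a solution satisfies
\begin{equation}\label{eq:ricci}
Ric(\omega)-\omega=\pbp F,\qquad F:=A(\mu).
\end{equation}
In particular $\omega\in2\pi c_1(X)$.

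For any K\"ahler form $\omega$ and function $F$ with $Ric(\omega)-\omega=\pbp F$, the
Futaki invariant of a holomorphic vector field $\xi$ is
$\mathcal F(\xi)=\int_X\xi(F)\,\omega^n$. It does not depend on the choice of
$\omega\in2\pi c_1(X)$ \cite{Fu,DT}.

\begin{prop}\label{prop:soliton}
If $(\varphi,c)$ solves \eqref{eq:real} for $t=1$, then $\omega$ is a K\"ahler-Ricci
soliton. It is Einstein if and only if $c=0$, and if and only if
$\mathcal F\equiv0$.
\end{prop}

\begin{proof}
Here $F=\la c,\mu\ra$. For $v=c_iv_i$ we have $i_v\omega=\sqrt{-1}\bar\partial F$. So
$L_v\omega=\pbp F$, and \eqref{eq:ricci} is \eqref{eq:soliton}.

If $c=0$, then $\omega$ is Einstein. If $\omega$ is Einstein, then
$Ric(\omega)=\omega$ since the two forms are cohomologous; hence $F$ is constant and
$\mathcal F\equiv0$. Finally, $v(F)=c_ic_j\phi_{ij}$ is positive on $T_\CC$ unless
$c=0$. So $\mathcal F(v)=0$ implies $c=0$.
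\end{proof}

From now on $C$, $\delta$ and $\varepsilon$ denote positive constants that depend
only on $X$, and not on $t$ or on the solution. The value of $C$ may change from
line to line. Write $s_+=\max(s,0)$. Since $P$ contains a ball about the origin,
\begin{equation}\label{eq:ball}
\int_P\la x,y\ra_+\,dy\geq\delta|x|\qquad\text{for all }x\in\RR^n.
\end{equation}
For a solution of \eqref{eq:real} and a continuous function $f$ on $P$, Lemma
\ref{lem:gradient} and the substitution $y=D\phi(x)$ give
\begin{equation}\label{eq:push}
\int_{\RR^n}f(D\phi)\,e^{-\phi}dx=\int_Pf\,e^{A}dy.
\end{equation}

\begin{prop}\label{prop:c}
Every solution of \eqref{eq:real} satisfies $\int_Py\,e^Ady=0$ and $|c|\leq C$.
Consequently $\|A\|_{C^2(P)}\leq C$.
\end{prop}

\begin{proof}
By \eqref{eq:push}, $\int_Py\,e^Ady=-\int_{\RR^n}D(e^{-\phi})\,dx=0$. Now integrate the
inequality $s_+\leq se^s+1$, with $s=\la c,y\ra$, against $e^{(1-t)A^0}dy$. The term
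$se^s$ contributes zero, so
\[
\int_P\la c,y\ra_+\,e^{(1-t)A^0}dy\leq\int_Pe^{(1-t)A^0}dy.
\]
As $A^0$ is bounded on $P$, \eqref{eq:ball} gives $|c|\leq C$.
\end{proof}

\section{Existence of solitons}\label{sec:existence}

Let $E$ be the set of $t\in[0,1]$ for which \eqref{eq:real} has a solution. We know
that $0\in E$, and we shall show that $E$ is open and closed in $[0,1]$.

Given a solution, let $\Delta_\omega=g^{i\bar j}\partial_i\partial_{\bar j}$ and let
$A_k$, $A_{kl}$ be the derivatives of $A$ evaluated at $\mu$. For real $T$-invariant
functions $\psi$ define
\[
L\psi:=\Delta_\omega\psi+A_k\,v_k\psi .
\]
On $T_\CC$ we have $L\psi=\phi^{ij}\psi_{ij}+A_k\psi_k$ and $F_i=A_k\phi_{ki}$. Hence
$L\psi=\Delta_\omega\psi+\la\partial F,\partial\psi\ra_\omega$, so $L$ is the restriction
to invariant functions of the weighted Laplacian of the measure $e^F\omega^n$. That
operator is elliptic and self-adjoint, and it commutes with $T$.

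\begin{prop}\label{prop:open}
The set $E$ is open in $[0,1]$.
\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)$, and let $C^{k,\alpha}_T$ be the H\"older spaces of real
$T$-invariant functions on $X$. At a solution, the derivative of the left side of
\eqref{eq:complex} with respect to $(\varphi,c)$ is
\begin{equation}\label{eq:lin}
C^{2,\alpha}_T\times\RR^n\to C^{0,\alpha}_T,\qquad
(\psi,b)\mapsto(L+1)\psi+\la b,\mu\ra .
\end{equation}
We claim that every $\psi\in\ker(L+1)$ has the form $\la b,\mu\ra$.

Such a $\psi$ is smooth. Differentiate $L\psi+\psi=0$ in a local holomorphic chart and
commute covariant derivatives. This gives
\[
0=e^{-F}g^{i\bar j}\nabla_i\big(e^F\nabla_{\bar j}\nabla_{\bar k}\psi\big)
-g^{i\bar j}\big(R_{i\bar k}-\nabla_i\nabla_{\bar k}F-g_{i\bar k}\big)\nabla_{\bar j}\psi ,
\]
and the last term vanishes by \eqref{eq:ricci}. Pairing with $\bar\partial\psi$ and
integrating against $e^F\omega^n$, we get $\nabla_{\bar j}\nabla_{\bar k}\psi=0$. Thus the
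$(1,0)$-gradient of $\psi$, which is $\phi^{ij}\psi_j\,v_i$ on $T_\CC$, is holomorphic.
Its coefficients $b_i=\phi^{ij}\psi_j$ are real and holomorphic, hence constant. It
follows that $\psi-\la b,\mu\ra$ is constant. Differentiating the logarithm of
\eqref{eq:real} in $x^k$ gives $(L+1)\mu_k=0$. So this constant lies in $\ker(L+1)$,
and must be zero. This proves the claim.

By the Fredholm alternative, the range of $L+1$ is the orthogonal complement of its
kernel. Therefore \eqref{eq:lin} is onto, with finite-dimensional kernel. The
implicit function theorem provides $C^{2,\alpha}$ solutions for nearby $t$, and these
are smooth by elliptic regularity.
\end{proof}

For closedness we first normalize the solutions. Equation \eqref{eq:real} is
invariant under the translations $\phi\mapsto\phi(\cdot+a)$. These come from the
action of $T_\CC$ on $X$. They preserve the condition $\phi-\phi^0\in\cH$, because
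\[
\phi^0(x+a)-\phi^0(x)=\int_0^1\la a,D\phi^0(x+sa)\ra\,ds
\]
extends smoothly to $X$. As $0\in P^o$, Lemma \ref{lem:gradient} allows us to assume
from now on that
\[
D\phi(0)=0.
\]

\begin{lem}\label{lem:growth}
We have $\varepsilon|x|-C\leq\phi(x)\leq h_P(x)+C$ on $\RR^n$.
\end{lem}

\begin{proof}
Let $m=\phi(0)=\min\phi$. For all $x,x'\in\RR^n$,
\[
\phi(x)-m+\la x',D\phi(x')\ra\geq\la x,D\phi(x')\ra_+ .
\]
Indeed, the left side is nonnegative, and
$\phi(x)\geq m+\la x-x',D\phi(x')\ra$ by convexity. Integrate against
$e^{-\phi(x')}dx'$. Integration by parts gives
$\int\la x',D\phi\ra e^{-\phi}dx'=n\int e^{-\phi}dx'$, so by \eqref{eq:push}
\[
\big(\phi(x)-m+n\big)\int_Pe^Ady\geq\int_P\la x,y\ra_+\,e^Ady .
\]
Since $|A|\leq C$ on $P$, \eqref{eq:ball} yields the first of the inequalities
\[
\varepsilon|x|-n\leq\phi(x)-m\leq h_P(x)\leq\rho|x|.
\]
The second holds because $D\phi$ takes values in $P$. Consequently
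$e^m\int e^{-\phi}dx$ lies between two positive constants. So does
$\int e^{-\phi}dx=\int_Pe^Ady$. Hence $|m|\leq C$.
\end{proof}

To improve the lower bound we use the barrier $\lambda^{-1}\phi^0(\lambda x)$. Like
$\phi^0$, it stays within a bounded distance of $h_P$. But for small $\lambda$ its
Hessian determinant decays much more slowly than that of $\phi$, so it cannot touch
$\phi$ from below far from the origin.

\begin{prop}\label{prop:C0}
We have $|\varphi|\leq C$ on $X$.
\end{prop}

\begin{proof}
Since $|\phi^0-h_P|\leq C$, Lemma \ref{lem:growth} gives $\varphi\leq C$, and it remains
to prove $\phi\geq h_P-C$. Put $\lambda=\varepsilon/(2\rho)$. For $\theta\in[\frac12,1)$,
the function
\[
w(x)=\phi(x)-\theta\lambda^{-1}\phi^0(\lambda x)
\]
differs from $(1-\theta)h_P$ by a bounded function, so it has a minimum point
$\bar x$. There $D^2\phi(\bar x)\geq\frac\lambda2D^2\phi^0(\lambda\bar x)$. Taking
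determinants and using \eqref{eq:real} and \eqref{eq:A0}, we find
$\phi(\bar x)\leq\phi^0(\lambda\bar x)+C$. By Lemma \ref{lem:growth},
\[
\varepsilon|\bar x|-C\leq\phi(\bar x)\leq\phi^0(\lambda\bar x)+C
\leq\frac\varepsilon2|\bar x|+C .
\]
Hence $|\bar x|\leq C$, and $w\geq w(\bar x)\geq-C$, with constants independent of
$\theta$. Letting $\theta\to1$ gives
$\phi(x)\geq\lambda^{-1}\phi^0(\lambda x)-C\geq h_P(x)-C$.
\end{proof}

Next we recall the Chern-Lu inequality \cite{Lu,Y}. It is a pointwise statement about
two K\"ahler metrics, so it holds in uniformizing charts. If $K\geq0$ is an upper bound
for the bisectional curvature of $\omega_0$, and $\tau=\operatorname{tr}_\omega\omega_0$,
then
\begin{equation}\label{eq:CL}
\Delta_\omega\log\tau\geq
\frac1\tau\,g^{i\bar l}g^{k\bar j}R_{i\bar j}\,g^0_{k\bar l}-K\tau ,
\end{equation}
where $R_{i\bar j}$ is the Ricci tensor of $\omega$ and $g^0$ is the metric of
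$\omega_0$.

\begin{prop}\label{prop:C2}
We have $C^{-1}\omega_0\leq\omega\leq C\omega_0$ on $X$.
\end{prop}

\begin{proof}
We compute on $T_\CC$ in the coordinates $\log z^i$, where
$\tau=\phi^{ij}\phi^0_{ij}$. Put $S^{ij}=\phi^{ik}\phi^0_{kl}\phi^{lj}$. By
\eqref{eq:ricci} and by differentiating $\tau$,
\[
R_{i\bar j}=\phi_{ij}+A_k\phi_{ijk}+A_{kl}\phi_{ik}\phi_{jl},\qquad
\tau_k=-S^{ij}\phi_{ijk}+\phi^{ij}\phi^0_{ijk}.
\]
The third derivatives of $\phi$ therefore cancel in the sum
\[
S^{ij}R_{i\bar j}+A_k\tau_k=\tau+A_{kl}\,\phi^0_{kl}+A_k\,\phi^{ij}\phi^0_{ijk}.
\]
As $\mu^0$ is smooth on $X$, we have $|\phi^0_{kl}|=|v_k\mu^0_l|\leq C$ and
$|\phi^{ij}\phi^0_{ijk}|=|\Delta_\omega\mu^0_k|\leq C\tau$. By Proposition \ref{prop:c}
the sum is thus at least $-C-C\tau$, and \eqref{eq:CL} gives
\[
L\log\tau\geq-K\tau-C-C/\tau .
\]
Also $L\varphi=n-\tau+A_k(\mu_k-\mu^0_k)\leq C-\tau$, because $\mu$ and $\mu^0$ take
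values in $P$. Therefore, on all of $X$,
\[
L\big(\log\tau-(K+1)\varphi\big)\geq\tau-C-C/\tau .
\]
So $\tau\leq C$ at a maximum point of $\log\tau-(K+1)\varphi$, and then $\tau\leq C$
everywhere by Proposition \ref{prop:C0}. This is the lower bound for $\omega$. The
upper bound follows from it, since $\omega^n\leq C\omega_0^n$ by \eqref{eq:complex}.
\end{proof}

Finally we use the Evans-Krylov estimate in the following form
\cite[Theorem 1.1]{Wa}. Let $w$ be a smooth plurisubharmonic function on the unit
ball $B_1\subset\CC^n$, with $\det(w_{i\bar j})=f>0$. Suppose that $|w|$, $\Delta w$,
$1/f$ and $\|f\|_{C^{0,1/2}}$ are at most $\Lambda$ on $B_1$. Then
$\|w\|_{C^{2,\beta}(B_{1/2})}\leq\Lambda'$, where $\beta\in(0,1)$ and $\Lambda'$ depend
only on $n$ and $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_j\in E$ tend to $t$, and let $(\varphi_j,c_j)$ be normalized solutions. By
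Propositions \ref{prop:c}, \ref{prop:C0} and \ref{prop:C2}, the quantities $c_j$,
$\varphi_j$ and $\Delta_{\omega_0}\varphi_j$ are uniformly bounded. Linear theory then
bounds $\varphi_j$ in $C^{1,1/2}(X)$. By \eqref{eq:complex}, the volume ratios
$(\omega_0+\pbp\varphi_j)^n/\omega_0^n$ are therefore bounded in $C^{0,1/2}(X)$ and
bounded away from zero. The Evans-Krylov estimate, applied to local potentials in
finitely many uniformizing charts, bounds $\varphi_j$ in $C^{2,\beta}(X)$.

Hence a subsequence of $(\varphi_j,c_j)$ converges in $C^2(X)\times\RR^n$ to a
$T$-invariant $C^{2,\beta}$ solution of \eqref{eq:complex} with parameter $t$. It
satisfies $\omega\geq C^{-1}\omega_0$, so it is smooth by elliptic regularity. Thus $E$
is closed. It is also open and contains $0$, so $1\in E$. Proposition
\ref{prop:soliton} now gives both assertions of the theorem.
\end{proof}

\begin{ex}
Let $X$ be a well-formed weighted projective space with weights $q_1,\dots,q_{n+1}$, so
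that $\sum_aq_a\mathbf n^{(a)}=0$. Put $q=\sum_aq_a$. Then $P$ is a simplex with
barycentric coordinates $q_al_a/q$, and at the origin these take the values $q_a/q$. If
the weights are not all equal, the origin is not the barycenter of $P$. In that case
$c\neq0$ at $t=1$ by Proposition \ref{prop:c}, and the soliton on $X$ is not Einstein.
\end{ex}

\end{document}
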